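\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\z{{\bf z}}
\def\eps{\epsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Smoothing effects for the relativistic heat equation]{Smoothing effects
for the relativistic heat equation: a short proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calvo, Campos, Caselles, S\'anchez and Soler showed that entropy solutions of
the one-dimensional relativistic heat equation become smooth inside their
support after a finite time. We give a short proof of this theorem. It rests on
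the fact that the density, its flux and its distribution function solve the
same linear parabolic equation, so that one maximum principle treats all kinds
of singularities at once. The initial datum has to be regular only near the two
ends of its support, and no time regularity of the solution is assumed. An
example shows that the conclusion can fail if the support has infinitely many
components escaping to infinity.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note is concerned with the long time regularity of non-negative solutions
to the relativistic heat equation \cite{Rosenau,Brenier},
\begin{equation}\label{rhe}
\frac{\partial u}{\partial t}=\nu\left(\frac{u\,u_x}
{\sqrt{u^2+\frac{\nu^2}{c^2}|u_x|^2}}\right)_x,\qquad \nu,c>0 .
\end{equation}
The flux saturates for large gradients, and because of this a jump of the
initial datum may survive for some time. Jumps at the ends of the support may
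even survive forever. The main smoothing theorem of Calvo, Campos, Caselles,
S\'anchez and Soler \cite[Theorem 6.1]{CCCSS} states that the interior behaves
differently: after a finite time the solution is positive and smooth there. It
applies to $BV$ data with finitely many jumps, zeros and non-Lipschitz points in
each component of the support, under the assumption that $u_t(t)$ is a finite
Radon measure.

We prove this for every $0\le u_0\in L^1(\R)\cap L^\infty(\R)$ which is positive
and locally Lipschitz just inside the two ends of its support
(Theorem \ref{main}). Nothing is required in between, nor of $u_t$. This
contains the theorem of \cite{CCCSS} when the support has finitely many
components, bounded or not, and also when it is bounded and has infinitely many
(Corollary \ref{source}). The wording in \cite{CCCSS} allows one further case,
that of infinitely many components escaping to infinity. We show that the
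statement is false in that case (Proposition \ref{example}).

Entropy solutions of \eqref{rhe} were constructed in \cite{ACM}. The growth of
their support and the structure of their jumps are described in
\cite{ACMM,Cas11}, and finite time regularization for a related class of
equations goes back to \cite{BDP}. Global bounds on $(\log u)_x$ are known to be
preserved \cite{Cas07,CS}, and comparison principles for $\log u$ can be found
in \cite{MS}. Interior smoothness was obtained in \cite{ACMreg} for log-concave
data, and in \cite{CCM} for data that are Lipschitz in their support, by means
of Bernstein estimates for a dual problem in the mass variable. The proof in
\cite{CCCSS}, which is the only one we know of, builds on that dual problem. It
uses traces of the flux and Rankine--Hugoniot conditions to follow each type of
singularity, and then removes the singularities one after another.

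Our idea is to estimate the single quantity $u-|\z|$, where $\z$ is the flux. A
positive lower bound on it says both that $u$ is positive and that its slope is
bounded. For classical solutions, $u$, $\z$ and the distribution function
$m=\int_{-\infty}^x u$ are annihilated by the same linear parabolic operator. As
a result, an inequality of the form
\[
u-|\z|\ge \eps\,(\eta(m)-u)
\]
is preserved in time, up to an error of order $\eps^2$. It holds trivially at
any time at which $u\ge\eta(m)$, however rough $u$ may be. It becomes a gradient
bound as soon as $u$ has decayed below $\eta(m)$. Apart from classical parabolic
theory, the only result that we quote is the well-posedness theorem of
\cite{ACM}.

Several ingredients have a precedent. Localization in the mass variable comes
from \cite{CCM}. The mechanism behind our estimate was found in
\cite[Section 5]{CCCSS}: the lower side of an interior jump cannot go down,
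whereas $\|u(t)\|_\infty$ tends to zero. Our barriers are variants of the
circular ones in \cite{ACMM,CCM}, and the decay estimate is an energy argument
in the manner of \cite{Nash}. The new point is Proposition \ref{key}, which
turns that mechanism into an a priori estimate for classical solutions.

Section \ref{classical} introduces the classical solutions that we use as
approximations and gives three elementary bounds for them. The estimate on
$u-|\z|$ occupies Section \ref{linear}, and the smoothing theorem is deduced in
Section \ref{smoothing}. Section \ref{infinite} contains the counterexample,
which the proof does not need. The quoted results are stated in the Appendix.

\section{Positive classical solutions and their distribution function}
\label{classical}

Passing to the variables $c^2t/\nu$ and $cx/\nu$, we assume in all proofs that
$\nu=c=1$. Let $\Phi(s)=s/\sqrt{1+s^2}$, so that $\Phi'=(1-\Phi^2)^{3/2}$. For
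$u>0$ we write
\[
w=\log u,\qquad p=w_x,\qquad \z=u\,\Phi(p),\qquad
m(t,x)=\int_{-\infty}^x u(t,y)\,dy .
\]
Then \eqref{rhe} reads $u_t=\z_x$, or equivalently
\begin{equation}\label{weq}
w_t=\Phi'(w_x)\,w_{xx}+w_x\Phi(w_x).
\end{equation}
Differentiation in $x$ gives
\begin{equation}\label{peq}
p_t=\big(\Phi'(p)\,p_x+p\,\Phi(p)\big)_x .
\end{equation}

\begin{definition}
A function $u>0$ on $[0,\infty)\times\R$ is a \emph{regular solution} if it is
smooth and solves \eqref{rhe} for $t>0$, $u(0)\in L^1(\R)$, and $w_x$, $w_{xx}$,
$w_t$ are continuous and bounded on each strip $[0,T]\times\R$.
\end{definition}

For such a solution $u(0)\in W^{1,1}(\R)$, and on each strip
\begin{equation}\label{dom}
u+|u_x|+|u_{xx}|+|u_t|\le C_T\,u(0,x).
\end{equation}
This justifies the integrations by parts below. In particular the mass
$M=\int_\R u(t)\,dx$ is constant and $m_t=\z$. Moreover, uniformly for $t\le T$,
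we have $u\to0$ as $|x|\to\infty$, while $m\to0$ as $x\to-\infty$ and $m\to M$
as $x\to+\infty$.

Every entropy solution is a limit of regular ones.

\begin{lemma}\label{approx}
Let $0\le u_0\in L^1(\R)\cap L^\infty(\R)$ have mass $M>0$, and let $u$ be the
associated entropy solution. There are regular solutions $u^n$ of mass $M$, with
$u^n(0)\le\|u_0\|_\infty$, such that
\[
\sup_{t\ge0}\|u^n(t)-u(t)\|_1\to0 .
\]
If $u_0$ is locally Lipschitz in an open set $U$, then on compact subsets of $U$
the functions $u^n(0)$ converge uniformly to $u_0$ and have uniformly bounded
derivatives.
\end{lemma}

\begin{proof}
Let $\rho_n(x)=n/(\pi\cosh nx)$ and $g_n=\rho_n*u_0>0$. Then $g_n$ has mass $M$,
$g_n\le\|u_0\|_\infty$, and $g_n\to u_0$ in $L^1(\R)$. Since
$|\rho_n^{(k)}|\le C_kn^k\rho_n$, the function $g_n'/g_n$ is bounded together
with all its derivatives. Let $p$ be the solution of \eqref{peq} with this
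initial datum given by Theorem \ref{LSU}(a), and set
\[
w(t,x)=\log g_n(x)+\int_0^t\big(\Phi'(p)p_x+p\,\Phi(p)\big)(s,x)\,ds .
\]
Then $w_x=p$ and \eqref{weq} holds, so $u^n=e^w$ is a regular solution with
$u^n(0)=g_n$. It is also an entropy solution (Remark \ref{isentropy}), and the
convergence follows from the $L^1$ contraction in Theorem \ref{WP}.

For the last claim, fix a compact subset of $U$ and take
$\zeta\in C_c^\infty(U)$ equal to $1$ near it. The function $\zeta u_0$ is
Lipschitz on $\R$. On the compact set, $\rho_n*((1-\zeta)u_0)$ and its
derivative are $O(n^2e^{-nd})$ for some $d>0$.
\end{proof}

The following bounds do not involve derivatives of the initial datum.

\begin{lemma}\label{basic}
Let $u$ be a regular solution of mass $M$ with $u(0)\le N$. Then:
\begin{enumerate}
\item[(i)] $m(t,x-t)\le m(0,x)\le m(t,x+t)$.
\item[(ii)] $u\le N$, and $\|u(t)\|_\infty^2\le 2MN/\sqrt t$ for $t\ge1$.
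\item[(iii)] If $u(0,x)\ge\kappa>0$ for $|x-x_0|\le r$, where $r>0$, then
\[
u(t,x)\ge\kappa\,e^{-r-(1+1/r)t}\qquad\text{for }|x-x_0|\le r+t .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This follows from $|m_t|=|\z|\le u=m_x$.

(ii) By the maximum principle for \eqref{weq}, $\|u(t)\|_\infty$ is
non-increasing. We also have
\[
\|u(t)\|_\infty^2\le\int_\R u|u_x|\,dx=\int_\R u^2|p|\,dx,\qquad
\frac{d}{dt}\int_\R u^2\,dx=-2\int_\R u^2\,p\,\Phi(p)\,dx .
\]
For any $\delta>0$ there holds $|p|\le\delta+p\,\Phi(p)/\Phi(\delta)$. As
$\int_\R u^2\,dx\le MN$ at all times, we get
\[
t\,\|u(t)\|_\infty^2\le\int_0^t\!\!\int_\R u^2|p|\,dx\,ds
\le MN\Big(\delta t+\frac1{2\Phi(\delta)}\Big).
\]
Now take $\delta=t^{-1/2}$, for which $1/\Phi(\delta)=\sqrt{1+t}$.

(iii) Fix $\sigma\in[-1,1]$ and $T>0$, and let $y=x-x_0-\sigma t$. On the
parallelogram $\{0\le t\le T,\ |y|\le r\}$ consider
\[
\psi=\log\kappa-r+\sqrt{r^2-y^2}-(1+1/r)\,t .
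\]
For $|y|<r$ we have $\Phi(\psi_x)=-y/r$. Since $s\,\Phi(s)>|s|-1$ for all $s$,
\[
\psi_t\le|\psi_x|-1-1/r<\Phi'(\psi_x)\,\psi_{xx}+\psi_x\Phi(\psi_x).
\]
Comparing with \eqref{weq}, we see that $w-\psi$ cannot attain its minimum at a
point with $t>0$ and $|y|<r$. Nor can it do so on $|y|=r$, because $\psi$
increases inwards with infinite slope there. Hence the minimum is attained at
$t=0$, where $w\ge\psi$. Thus $w\ge\log\kappa-r-(1+1/r)t$ on the parallelogram,
and it remains to vary $\sigma$ and $T$.
\end{proof}

\section{The linearized equation: a lower bound on $u-|\z|$}\label{linear}

Let $u$ be a regular solution. Using $\Phi(p)-p\,\Phi'(p)=\Phi(p)^3$, we obtain
from $\z=u\,\Phi(u_x/u)$ the three identities
\[
\z=\Phi'(p)u_x+\Phi(p)^3u,\quad
\z_x=\Phi'(p)u_{xx}+\Phi(p)^3u_x,\quad
\z_t=\Phi'(p)u_{tx}+\Phi(p)^3u_t .
\]
Since $m_x=u$, $m_t=\z$ and $u_t=\z_x$, they say that
\begin{equation}\label{three}
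Lm=Lu=L\z=0,\qquad\text{where}\quad
L=\partial_t-\Phi'(p)\,\partial_x^2-\Phi(p)^3\,\partial_x .
\end{equation}
The diffusion coefficient of $L$ is small wherever $|\z|$ is close to $u$:
\begin{equation}\label{degenerate}
\Phi'(p)\,u^2\le\big(1-\Phi(p)^2\big)u^2=(u+\z)(u-\z).
\end{equation}
These two facts give our main estimate.

\begin{proposition}\label{key}
Let $u$ be a regular solution of mass $M$ with $u(0)\le N$. Let
$0\le\eta\in C_c^\infty(0,M)$ and $K=1+2N\|\eta\|_\infty\|\eta''\|_\infty$.
Assume that, for some $\eps>0$ and $s\ge0$,
\begin{equation}\label{hyp}
u-|\z|\ge\eps\,(\eta(m)-u)\qquad\text{on }\{s\}\times\R .
\end{equation}
Then
\begin{equation}\label{concl}
u-|\z|\ge\eps\,(\eta(m)-u)-K\eps^2(t-s)\qquad\text{on }[s,\infty)\times\R .
\end{equation}
\end{proposition}

\begin{proof}
Choose one of the two signs and set
\[
F=(1+\eps)u\pm\z-\eps\,\eta(m)+K\eps^2(t-s).
\]
We must show that $F\ge0$ on each strip $[s,T]\times\R$. This is true for $t=s$.
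It is also true for large $|x|$, where $\eta(m)=0$. So if it fails, $F$ attains
a negative minimum at a point with $t>s$, and $LF\le0$ at that point. As $F<0$
there, we have $u\pm\z<\eps\|\eta\|_\infty$, and \eqref{degenerate} gives
$\Phi'(p)u^2\le2N\eps\|\eta\|_\infty$. But then, by \eqref{three},
\[
LF=\eps\,\Phi'(p)\,u^2\,\eta''(m)+K\eps^2\ge\eps^2>0,
\]
a contradiction.
\end{proof}

\section{Smoothing effects for entropy solutions}\label{smoothing}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $0\le u_0\in L^1(\R)\cap L^\infty(\R)$ be non-zero, and let $u$ be the
associated entropy solution of \eqref{rhe}. Set $a=\inf\supp u_0\ge-\infty$ and
$b=\sup\supp u_0\le+\infty$. Assume that there are $a<a'<b'<b$ such that $u_0$
is positive and locally Lipschitz in $U=(a,a')\cup(b',b)$. Then:
\begin{enumerate}
\item $u(t)=0$ outside $(a-ct,b+ct)$ for every $t>0$.
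\item There is $0<T^*<\infty$ such that $u$ is positive and $C^\infty$ in
\[
\{(t,x):\ t\ge T^*,\ a-ct<x<b+ct\}.
\]
\item If $u_0\in BV(\R)$, then $u(t)\in BV(\R)$ for every $t>0$, and
$u(t)\in W^{1,1}(a-ct,b+ct)$ for every $t\ge T^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M=\|u_0\|_1$ and $N=\|u_0\|_\infty$. Let $u^n$ be given by
Lemma \ref{approx}, with corresponding $p^n$, $\z^n$, $m^n$. Then $m^n$
converges uniformly on $[0,\infty)\times\R$ to the distribution function $m$ of
$u$. We write $m_0=m(0,\cdot)$. Statements about $u^n$ are meant for $n$ large,
with constants independent of $n$.

\medskip\noindent{\em Step 1. The support.}
By Lemma \ref{basic}(i), $m(t,x)=0$ for $x\le a-t$ and $m(t,x)=M$ for
$x\ge b+t$. This proves (1). By Lemma \ref{basic}(iii), $u(t)$ is bounded away
from zero near $x_0\pm t$ for each $x_0\in U$. Letting $x_0$ approach $a$ and
$b$, we find
\begin{equation}\label{cone}
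0<m(t,x)<M\quad\Longleftrightarrow\quad a-t<x<b+t .
\end{equation}

\medskip\noindent{\em Step 2. A bound near the ends.}
Let $V=(0,m_0(a'))\cup(m_0(b'),M)$, so that $m_0^{-1}(V)=U$. Fix $T>0$ and a
compact set $H\subset V$. Choose $0\le\eta\in C_c^\infty(V)$ with $\eta=N+2$ on
$H$. The points $x$ with $m^n(0,x)\in\supp\eta$ lie in a fixed compact subset of
$U$. On that subset $u^n(0)$ is bounded away from zero and $u^n_x(0)$ is
bounded, so $u^n(0)-|\z^n(0)|$ is bounded away from zero. At all other points
the right-hand side of \eqref{hyp} is negative. Hence \eqref{hyp} holds with
$s=0$ for all small $\eps$, independently of $n$. Taking also $\eps\le1/(KT)$,
we deduce from \eqref{concl} and $u^n\le N$ that
\begin{equation}\label{ends}
u^n-|\z^n|\ge\eps\qquad\text{wherever } t\le T\text{ and } m^n\in H .
\end{equation}

\medskip\noindent{\em Step 3. A bound in the middle.}
Fix $x_1\in(a,a')$, $x_2\in(b',b)$ and $r>0$ such that
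$[x_i-r,x_i+r]\subset U$. Put $\mu_i=m_0(x_i)$ and $t_0=(x_2-x_1)/2$. Applying
Lemma \ref{basic}(iii) at $x_1$ and at $x_2$, we find $\kappa>0$ such that
\[
u^n(t_0)\ge\kappa\qquad\text{on } I=[x_1-r-t_0,\ x_2+r+t_0].
\]
Choose a smooth $\eta$ with compact support in $(m_0(x_1-r),m_0(x_2+r))$, such
that $0\le\eta\le\kappa$ and $\eta=\kappa$ on $[\mu_1,\mu_2]$. By
Lemma \ref{basic}(i), $\eta(m^n(t_0,x))=0$ for $x\notin I$. Therefore
$\eta(m^n)\le u^n$ at time $t_0$, and \eqref{hyp} holds with $s=t_0$ for every
$\eps>0$. By Lemma \ref{basic}(ii), $u^n\le\kappa/2$ from the time
\[
T_0=\max\{1,\ t_0,\ 64M^2N^2/\kappa^4\}
\]
on. Given $T>T_0$, we use \eqref{concl} with $\eps=\kappa/(4KT)$ and obtain
\begin{equation}\label{middle}
u^n-|\z^n|\ge\eps\kappa/4\qquad\text{wherever } T_0\le t\le T\text{ and }
m^n\in[\mu_1,\mu_2].
\end{equation}

\medskip\noindent{\em Step 4. Passing to the limit.}
Let $Q$ be a compact rectangle in $\{t>T_0,\ a-t<x<b+t\}$. By \eqref{cone},
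there is a small $\delta>0$ such that $\delta\le m^n\le M-\delta$ on $Q$. Now
\eqref{middle}, together with \eqref{ends} for
$H=[\delta,\mu_1]\cup[\mu_2,M-\delta]$, gives $\gamma>0$ such that
$u^n-|\z^n|\ge\gamma$ on $Q$. Consequently
\[
\gamma\le u^n\le N,\qquad |\Phi(p^n)|\le1-\gamma/N\qquad\text{on }Q .
\]
So the solutions $p^n$ of \eqref{peq} are uniformly bounded on $Q$. By
Theorem \ref{LSU}(b), so are all their derivatives, locally in the interior of
$Q$. By \eqref{weq} the same is true for $\log u^n$. The Arzel\`a--Ascoli
theorem shows that $u$ is smooth and $u\ge\gamma$ in the interior of $Q$. This
proves (2) with $T^*=T_0+1$.

Finally, Theorem \ref{WP} and translation invariance give
\[
\|u(t,\cdot+h)-u(t)\|_1\le\|u_0(\cdot+h)-u_0\|_1\qquad\text{for all }h\in\R .
\]
Thus $u(t)\in BV(\R)$ if $u_0\in BV(\R)$. A $BV$ function which is smooth in an
open interval belongs to $W^{1,1}$ of that interval, and (3) follows.
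\end{proof}

The theorem of \cite{CCCSS} is a particular case, and its hypothesis on $u_t$
can be dropped. Intervals are understood to be non-degenerate.

\begin{corollary}\label{source}
Let $0\le u_0\in BV(\R)$ have as support a disjoint union of closed intervals.
Suppose that there is a leftmost and a rightmost one, as is always the case if
they are finite in number or if the support is bounded. Let
$\mathcal S\subset\supp u_0$ have finitely many points in each interval. Assume
that $u_0$ is locally Lipschitz in $\R\setminus\mathcal S$ and positive in
$\operatorname{int}(\supp u_0)\setminus\mathcal S$. Then the entropy solution of
\eqref{rhe} satisfies:
\begin{enumerate}
\item $u(t)\in BV(\R)$ for every $t>0$.
\item There is $0<T^*<\infty$ such that, for every $t\ge T^*$, $u(t)$ is smooth,
positive and of class $W^{1,1}$ in $\operatorname{int}(\supp u(t))$.
\end{enumerate}
\end{corollary}

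\begin{proof}
The two outermost intervals contain finitely many points of $\mathcal S$. Hence
we can choose $a'$ and $b'$ so that $(a,a')\cup(b',b)$ lies in
$\operatorname{int}(\supp u_0)\setminus\mathcal S$. Theorem \ref{main} applies,
and it shows that $\operatorname{int}(\supp u(t))=(a-ct,b+ct)$ for $t\ge T^*$.
\end{proof}

\section{Infinitely many components: jumps at all times}\label{infinite}

The existence of outermost intervals is not mentioned in
\cite[Theorem 6.1]{CCCSS}, although that theorem is presented there as dealing
with a finite number of singularities. Some restriction of this kind is
necessary. The following datum satisfies all the other hypotheses, with
$\mathcal S$ the set of endpoints of the intervals.

\begin{proposition}\label{example}
Let $\nu=c=1$ and $u_0=\sum_{k\ge1}c_k\chi_{I_k}$, where $c_k=e^{-k^2}$ and
$I_k=[2k,2k+1]$. The entropy solution $u$ is Lipschitz in time with values in
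$L^1(\R)$, so that $u_t(t)$ is a finite Radon measure. For every $t\ge1/2$,
$u(t)$ has infinitely many jumps in the interior of its support.
\end{proposition}

\begin{proof}
\noindent{\em Step 1. Time regularity.}
Let $v_k$ be the entropy solution with datum $c_k\chi_{I_k}$. By
Theorem \ref{WP} and Lemmas \ref{approx} and \ref{basic}, $v_k(h)$ has mass
$c_k$, satisfies $v_k(h)\le\min\{c_k,u(h)\}$, and vanishes outside
$[2k-h,2k+1+h]$. Since mass is conserved,
\[
\|u(h)-u_0\|_1=2\int_\R(u_0-u(h))^+
\le2\sum_k\int_{I_k}(c_k-v_k(h))
=2\sum_k\int_{\R\setminus I_k}v_k(h)\le4h\sum_kc_k .
\]
By contraction, $\|u(t+h)-u(t)\|_1$ obeys the same bound for every $t$.

\medskip\noindent{\em Step 2. An upper barrier.}
We claim that a regular solution with $u(0)\le\kappa$ on $[x_0,\infty)$
satisfies $u(t)\le\kappa e^{1+2t}$ on $[x_0+t,\infty)$. Put $y=x-x_0-1-t$, and
on $\{0\le t\le T,\ y\ge-1\}$ consider
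\[
\psi=\log\kappa+1-\sqrt{1-\min\{y,0\}^2}+2t .
\]
As $w\to-\infty$ when $x\to\infty$, the function $w-\psi$ has a maximum. It is
not on $y=-1$, where $\psi$ has infinite slope. If it were attained with $t>0$
and $y>-1$, then at that point $w_x=\psi_x\le0$ and
$\Phi'(w_x)w_{xx}\le1$ (at $y=0$, use the derivatives of $\psi$ from the right).
Then \eqref{weq} would give $w_t\le1+|\psi_x|<2+|\psi_x|=\psi_t$, which is
impossible. So the maximum is attained at $t=0$, where $w\le\psi$, and the claim
follows.

\medskip\noindent{\em Step 3. The jumps.}
We apply Lemma \ref{basic}(iii) and Step 2 to the approximations
$u^n(0)=\rho_n*u_0$ from Lemma \ref{approx}, on closed subintervals of
$(2k,2k+1)$ and of $(2k+1,\infty)$ respectively. In the limit we get, almost
everywhere,
\begin{align*}
u(t)&\ge c_k\,e^{-1/2-3t}&&\text{on }(2k-t,\,2k+1+t),\\
u(t)&\le c_{k+1}\,e^{1+2t}&&\text{on }(2k+1+t,\,\infty).
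\end{align*}
Since $c_k/c_{k+1}\to\infty$, the function $u(t)$ jumps at $2k+1+t$ for all
large $k$. For $t\ge1/2$ the first bound also shows that $\supp u(t)$ contains
$[2-t,\infty)$.
\end{proof}

\begin{remark}
A weaker conclusion survives for such data. Step 3 in the proof of
Theorem \ref{main} only needs $u_0$ to be bounded away from zero near two points
$x_1<x_2$. Under this assumption alone, the argument of Step 4 shows that $u$ is
positive and smooth in $\{t>T_0,\ m_0(x_1)<m(t,x)<m_0(x_2)\}$.
\end{remark}

\section{Appendix: Entropy solutions and parabolic estimates}

This section states the two quoted results. We take $\nu=c=1$.

\subsection{Entropy solutions}
We use the notion of \cite{ACM}, in the form recalled in
\cite[Section 8]{CCCSS}. An entropy solution belongs to $C([0,T];L^1(\R))$ for
every $T$, its truncations at positive levels have bounded variation, and it
satisfies a family of integral inequalities. We need these only for positive
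functions that are locally Lipschitz. In that case they read
\begin{equation}\label{entropy}
\iint\phi\,\z\,G(u)_x\,dx\,dt\le
\iint\big(J(u)\,\phi_t-\z\,G(u)\,\phi_x\big)\,dx\,dt .
\end{equation}
Here $0\le\phi\in C_c^\infty((0,\infty)\times\R)$, $J(r)=\int_0^rG$, and $G$ is
a product of two non-negative functions of the form
$r\mapsto\max\{\min\{r,\beta\},\alpha\}-l$, with $0<\alpha<\beta$ and $l\in\R$.

\begin{remark}\label{isentropy}
Regular solutions are entropy solutions. By \eqref{dom} they are locally
Lipschitz in time with values in $L^1(\R)$, and locally bounded with values in
$W^{1,1}(\R)$. Multiplying $u_t=\z_x$ by $\phi\,G(u)$ and integrating by parts
gives \eqref{entropy} with equality.
\end{remark}

\begin{theorem}[\cite{ACM}]\label{WP}
Each $0\le u_0\in L^1(\R)\cap L^\infty(\R)$ is the initial datum of exactly one
entropy solution of \eqref{rhe}. Any two entropy solutions $u$, $\bar u$ satisfy
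\[
\|(u(t)-\bar u(t))^+\|_1\le\|(u(0)-\bar u(0))^+\|_1\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\subsection{Non-degenerate parabolic equations}
The following facts are classical. See \cite[Chapter V, Theorem 8.1]{LSU} for
(a), and \cite[Chapter V, Theorems 1.1 and 3.1]{LSU} together with the interior
Schauder estimates \cite[Chapter IV, Theorem 10.1]{LSU} for (b).

\begin{theorem}\label{LSU}
Let $A,B\in C^\infty(\R)$ with $A>0$, and consider the equation
$p_t=(A(p)p_x+B(p))_x$.
\begin{enumerate}
\item[(a)] If $p_0$ is smooth and bounded together with all its derivatives,
there is a solution on $[0,\infty)\times\R$ with $p(0)=p_0$. It is smooth for
$t>0$, and $p$, $p_x$, $p_{xx}$, $p_t$ are continuous and bounded on each strip
$[0,T]\times\R$.
\item[(b)] Let $p$ be a smooth solution in an open rectangle $Q$, with
$|p|\le R$. On any compact set $Q'\subset Q$, each derivative of $p$ is bounded
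in terms of its order and of $A$, $B$, $R$, $Q$, $Q'$ only.
\end{enumerate}
\end{theorem}

\end{document}
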